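\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\p{\partial}
\def\ii{\mathrm i}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Sharp recovery of Sturm--Liouville operators from partial boundary spectral data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Schr\"odinger operator on $(0,1)$ whose potential is known on $(a,1)$. The data are the Dirichlet eigenvalues with indices in a set $S$ and the normal derivatives of the corresponding eigenfunctions at both endpoints. For every integrable potential and every $1\leq p\leq\infty$, we prove that these data determine the potential among its $L^p$ perturbations if and only if $\{\sin k\pi x\}_{k\in S}$ is closed in $L^p((0,a))$. This turns a recent sufficient condition of Feizmohammadi and Kian into a characterization, and it shows that sets of density zero can suffice. We also show that the position of the unknown interval is essential. For every interval $[b,c]\subset(0,1)$, the critical density is strictly larger than the value $c-b$ predicted by linearization. It is at most $\min\{c,1-b,2(c-b)\}$, and each of these three bounds is attained. As an application, we characterize uniqueness in passive imaging for the one-dimensional wave equation.
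\end{abstract}

\section{Introduction and main results}

The inverse Sturm--Liouville problem asks for the potential of the operator $-\frac{d^2}{dx^2}+V(x)$ on $(0,1)$ in terms of spectral data. By the classical results of Borg \cite{Bor}, Levinson \cite{Lev} and Marchenko \cite{Mar}, two spectra suffice, and so does one spectrum together with norming constants or boundary values of the eigenfunctions. Hochstadt and Lieberman \cite{HL}, and later Gesztesy and Simon \cite{GS}, showed that part of these data can be exchanged for knowledge of $V$ near an endpoint.

For data consisting of eigenvalues, Horv\'ath \cite{Hor} expressed the exact terms of this exchange through the closedness of a system of exponentials. The connection with Beurling--Malliavin theory was developed by Makarov and Poltoratski \cite{MP05}. Horv\'ath and S\'af\'ar \cite{HS} obtained closedness criteria for eigenvalues together with $L^2$ norms of eigenfunctions; see \cite{XYBX} for a recent extension to Bessel operators.

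This paper concerns the data that are visible at the boundary, namely eigenvalues and normal derivatives of eigenfunctions. Sufficient conditions for partial data involving norming constants or endpoint ratios, in the form of lower bounds on counting functions, were given by Wei and Xu \cite{WX} and by Yan and Shi \cite{YS}. The work closest to ours is that of Feizmohammadi and Kian \cite{FK}, which we recall below.

\subsection{Exact condition for recovery from partial data}

Potentials, initial data and the spaces $L^p$ are real-valued throughout. For $V\in L^1((0,1))$ and $\lambda\in\C$, let $\psi_V(\cdot,\lambda)$ solve
$$
-\p_x^2\psi+V\psi=\lambda\psi,\qquad \psi(0,\lambda)=0,\quad \p_x\psi(0,\lambda)=1 .
$$
Let $\lambda_1(V)<\lambda_2(V)<\ldots$ be the Dirichlet eigenvalues, and put
$$
\phi_k=\psi_V(\cdot,\lambda_k(V)),\qquad \kappa_k(V)=\p_x\phi_k(1).
$$
Two potentials have the same data on a set $S\subset\N$ if
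\begin{equation}\label{data}
\lambda_k(V_1)=\lambda_k(V_2)\quad\text{and}\quad \kappa_k(V_1)=\kappa_k(V_2)\qquad\forall\,k\in S.
\end{equation}
The main theorem of \cite{FK} states that \eqref{data} implies $V_1=V_2$ provided that $V_1,V_2\in L^\infty((0,1))$ and, for some $a\in(0,1)$,
\begin{equation}\label{FKcond}
V_1=V_2\ \text{ on }(a,1)\qquad\text{and}\qquad \limsup_{r\to\infty}\frac{|S\cap(0,r)|}{r}>a .
\end{equation}
The criteria of \cite{HS} do not apply to these data. Indeed, $\|\phi_k\|_{L^2}^2=\kappa_k\,\p_\lambda\psi_V(1,\lambda_k)$, and the last factor depends on the missing eigenvalues.

We say that $S$ is \emph{closed in} $L^p((0,a))$ if $f=0$ is the only function in $L^p((0,a))$ with
$$
\int_0^a f(x)\sin(k\pi x)\,dx=0\qquad\forall\,k\in S.
$$
Our first result shows that this property, which does not involve the potential, is necessary and sufficient for uniqueness.

\begin{theorem}\label{thm_main}
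Let $a\in(0,1]$, $p\in[1,\infty]$, $S\subset\N$ and $V_1\in L^1((0,1))$.
\begin{itemize}
\item[(i)] Suppose that $S$ is closed in $L^p((0,a))$. If $V_2-V_1\in L^p((0,1))$ vanishes on $(a,1)$ and \eqref{data} holds, then $V_1=V_2$. In place of \eqref{data}, it is enough that each pair $(\lambda_k(V_1),\kappa_k(V_1))$, $k\in S$, equals $(\lambda_l(V_2),\kappa_l(V_2))$ for some $l\in\N$.
\item[(ii)] Suppose that $S$ is not closed in $L^p((0,a))$. Then for every $\delta>0$ there exists $V_2$ with $0<\|V_2-V_1\|_{L^p}<\delta$ such that $V_2=V_1$ on $(a,1)$ and \eqref{data} holds.
\end{itemize}
\end{theorem}

The Beurling--Malliavin density $D^*(S)$ is the supremum of the numbers $d\geq0$ for which there are disjoint intervals $(s_n,t_n)\subset(1,\infty)$ with
$$
\sum_n\frac{(t_n-s_n)^2}{s_n^2}=\infty\qquad\text{and}\qquad |S\cap(s_n,t_n)|\geq d\,(t_n-s_n)\quad\forall\,n.
$$

\begin{corollary}\label{cor_BM}
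Let $a\in(0,1]$ and $V_1\in L^1((0,1))$. If $D^*(S)>a$, then $V_1$ is the only integrable potential with its values on $(a,1)$ and its data on $S$. If $D^*(S)<a$, then there is another such potential $V_2$, with $V_2-V_1$ bounded.
\end{corollary}

\begin{remark}
Choosing $t_n/s_n\to\infty$ shows that $D^*(S)$ is at least the upper density in \eqref{FKcond}, so the corollary contains \cite[Theorem 1.1]{FK}. The two densities can be far apart. The set
$$
S=\N\cap\bigcup_{n\geq2}\big(2^n,\,2^n(1+n^{-1/2})\big)
$$
has natural density $0$, while $D^*(S)=1$. Its data determine any integrable potential that is known on an arbitrarily small neighbourhood of $x=1$.
\end{remark}

\begin{remark}
Theorem~\ref{thm_main} also covers the critical case $D^*(S)=a$, where the answer can depend on $p$. For $a=\frac14$ and $S=\{5,9,13,\ldots\}$, uniqueness holds exactly when $p\geq2$. Closedness in $L^2$ follows by odd extension from Levinson's theorem that $\{1\}\cup\{e^{\pm\ii(n+1/4)t}\}_{n\geq1}$ is complete in $L^2((-\pi,\pi))$, see \cite[Chapter 3]{You}. For $p<2$, the function $\frac{d}{dx}\sqrt{\cos2\pi x}\in L^p((0,\frac14))$ annihilates the sines, because $\int_0^{\pi/2}\sqrt{\cos t}\,\cos(wt)\,dt$ is a constant multiple of $1/\big(\Gamma(\frac54+\frac w2)\Gamma(\frac54-\frac w2)\big)$.
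\end{remark}

\subsection{The position of the unknown interval}

Theorem~\ref{thm_main} settles the problem when the unknown interval touches an endpoint. It is natural to expect that only the length of this interval matters. The derivatives of $\lambda_k$ and $\kappa_k$ at $V=0$ in the direction $q$ are nonzero multiples of
$$
\int_0^1q(x)(1-\cos2k\pi x)\,dx\qquad\text{and}\qquad\int_0^1q(x)\sin2k\pi x\,dx .
$$
For infinite $S$, they vanish for all $k\in S$ exactly when the Fourier coefficients of $q$ vanish on $\{0\}\cup\pm S$. This condition is invariant under translation. Hence the linearized problem for $q$ supported in $[b,c]$ has critical density $c-b$, wherever the interval lies.

For the nonlinear problem this expectation fails on every interior interval. Given $0<b<c<1$, let $\tau(b,c)$ be the supremum of $D^*(S)$ over the sets $S$ for which \eqref{data} holds for two distinct integrable potentials that agree outside $[b,c]$.

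\begin{theorem}\label{thm_middle}
For all $0<b<c<1$,
\begin{equation}\label{tau}
c-b<\tau(b,c)\leq\min\{c,\ 1-b,\ 2(c-b)\}.
\end{equation}
Moreover, suppose that $[b,c]$ contains exactly $r\geq2$ points of $\frac1m\Z$, where $m\in\N$ and at least one of $m,r$ is odd. Then $\tau(b,c)\geq r/m$. In this case \eqref{data} holds for a set $S$ of natural density $r/m$ and potentials $V_1,V_2\in L^2((0,1))$ whose difference is a nonzero Lipschitz function supported in $[b,c]$.
\end{theorem}

\begin{remark}
Each of the three upper bounds is attained. If $m$ is odd and $b,c\in\frac1m\Z$, the theorem gives
$$
\tau(b,c)=c\ \text{ if } b=\tfrac1m,\qquad \tau(b,c)=1-b\ \text{ if } c=1-\tfrac1m,
$$
and $\tau(b,c)=2(c-b)$ if $c-b=\frac1m$. Also, $\tau(\frac1m,1-\frac1m)=1-\frac1m$ for every $m\geq3$. Thus knowing $V$ on both $(0,\frac1m)$ and $(1-\frac1m,1)$ leads to the same critical density as knowing it on only one of these intervals. We do not determine $\tau(b,c)$ for general $b$ and $c$.
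\end{remark}

When only eigenvalues are given, an unknown middle interval leads to the three-interval problem studied in \cite{MP19}. The classical counterexample there is the reflection $V(x)\mapsto V(1-x)$. Reflection replaces $\kappa_k$ by $1/\kappa_k$, and our examples come from a different mechanism. At high frequency, the corners of $V_2-V_1$ at the points of $\frac1m\Z$ cancel the phase shift produced by $\int(V_2^2-V_1^2)$.

If the known interval touches neither endpoint, a single missing number can destroy uniqueness, however long that interval is.

\begin{theorem}\label{thm_ends}
For all $0<b<c<1$ there are distinct $V_1,V_2\in C^\infty([0,1])$ that agree on $[b,c]$, have the same Dirichlet spectrum, and satisfy $\kappa_k(V_1)=\kappa_k(V_2)$ for all $k\geq2$.
\end{theorem}

\subsection{Application to passive imaging}

For $V\in L^\infty((0,1))$ and $f\in H^1_0((0,1))$, consider
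\begin{equation}\label{wave}
\begin{cases}
\p_t^2u-\p_x^2u+V(x)u=0&\text{in }(0,T)\times(0,1),\\
u(t,0)=u(t,1)=0&\text{on }(0,T),\\
u(0,x)=f(x),\quad\p_tu(0,x)=0&\text{on }(0,1).
\end{cases}
\end{equation}
The aim is to recover both $V$ and $f$ from the traces $\p_xu(t,0)$ and $\p_xu(t,1)$, $t\in(0,T)$. Theorems 1.2 and 1.3 of \cite{FK} give two sufficient conditions when $T>2$. The first ensures that $f$ excites all but finitely many modes, and the second restricts the support of $f$. Both are special cases of the following result.

\begin{theorem}\label{thm_wave}
Let $T\geq2$, $a\in(0,1]$, $V_1\in L^\infty((0,1))$ and $f_1\in H^1_0((0,1))$. Let $S_1$ be the set of $k\in\N$ such that $f_1$ is not orthogonal to the $k$-th eigenfunction of $V_1$. The following are equivalent.
\begin{itemize}
\item[(i)] If $(V_2,f_2)\in L^\infty\times H^1_0$ produces the same traces on $(0,T)$ as $(V_1,f_1)$, and $V_2=V_1$ on $(a,1)$, then $V_2=V_1$ and $f_2=f_1$.
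\item[(ii)] The set $S_1$ is closed in $L^\infty((0,a))$.
\end{itemize}
They hold, in particular, if $f_1\neq0$ is supported in $[0,1-a]$ or in $[a,1]$.
\end{theorem}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_main}

We write $\psi_j=\psi_{V_j}$ and $q=V_2-V_1$. We use the standard estimates
\begin{equation}\label{standard}
\lambda_k(V)=k^2\pi^2+O(1),\qquad (1+|z|)\,|\psi_V(x,z^2)|+|\p_x\psi_V(x,z^2)|\leq Ce^{x|\mathrm{Im}\,z|},
\end{equation}
which are uniform for $V$ in bounded subsets of $L^1$. We also need the Borg--Marchenko theorem and its local version, due to Simon.

\begin{theorem}[\cite{Mar,Sim}]\label{thm_BMS}
For $j=1,2$, let $V_j\in L^1((b,c))$, let $y_j$ be a nonzero solution of $-y''+V_jy=\lambda y$ with $y_j(b)=0$, and put $m_j(\lambda)=y_j'(c)/y_j(c)$. If $m_1=m_2$, then $V_1=V_2$. If $m_1(-s^2)-m_2(-s^2)=O(e^{-\delta s})$ as $s\to+\infty$ for some $\delta>0$, then $V_1=V_2$ near $c$. The same holds with the roles of $b$ and $c$ exchanged.
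\end{theorem}

We begin with the classical transformation operator between two potentials, in a form that keeps track of integrability. Let
$$
\Omega=\{(\xi,\eta):\xi,\eta\geq0,\ \xi+\eta\leq a\},\qquad Q(\xi,\eta)=V_2(\xi+\eta)-V_1(|\xi-\eta|).
$$
The integral of $|Q|$ over any horizontal or vertical segment in $\Omega$ is at most $M=\|V_2\|_{L^1}+2\|V_1\|_{L^1}$. Consider the equation
\begin{equation}\label{goursat}
Z(\xi,\eta)=\frac12\int_\eta^\xi q+\int_0^\xi\!\int_0^\eta (QZ)(\xi',\eta')\,d\eta'\,d\xi' .
\end{equation}
The $n$-th power of its integral operator has norm at most $M^n/n!$ on $C(\Omega)$. So there is a unique continuous solution, and uniqueness gives $Z(\eta,\xi)=-Z(\xi,\eta)$. For $0\leq t\leq x\leq a$ and $0<\xi<a$, define
\begin{gather}
K(x,t)=Z\Big(\frac{x+t}2,\frac{x-t}2\Big),\qquad
\omega(\xi)=\frac{q(\xi)}2+\int_0^{a-\xi}(QZ)(\xi,\eta)\,d\eta,\label{omega}\\
L(t)=\frac12\,\omega\Big(\frac{a+t}2\Big)-\frac12\,\omega\Big(\frac{a-t}2\Big).\notag
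\end{gather}

\begin{lemma}\label{lem_kernel}
If $q\in L^p((0,a))$, then $L\in L^p((0,a))$. For all $\lambda\in\C$ and $x\in[0,a]$,
\begin{align}
\psi_2(x,\lambda)&=\psi_1(x,\lambda)+\int_0^xK(x,t)\psi_1(t,\lambda)\,dt,\label{rep1}\\
\p_x\psi_2(a,\lambda)&=\p_x\psi_1(a,\lambda)+K(a,a)\psi_1(a,\lambda)+\int_0^aL(t)\psi_1(t,\lambda)\,dt.\label{rep2}
\end{align}
\end{lemma}

\begin{proof}
The first claim holds because $\omega-q/2$ is bounded. If $V_1,V_2\in C_c^\infty((0,a))$, then $K$ is smooth and
$$
\p_x^2K-\p_t^2K=(V_2(x)-V_1(t))K,\qquad K(x,0)=0,\qquad K(x,x)=\frac12\int_0^xq .
$$
Two integrations by parts show that the right side of \eqref{rep1} solves the initial value problem defining $\psi_2$. Moreover $\omega(\xi)=\p_\xi Z(\xi,a-\xi)$, so antisymmetry gives $L=\p_xK(a,\cdot)$, and \eqref{rep2} follows by differentiation. The pair $(Z,\omega)\in C(\Omega)\times L^1$ depends continuously on $(V_1,V_2)\in L^1\times L^1$. The general case therefore follows by approximation.
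\end{proof}

The next lemma says that small Cauchy data for $K$ can be prescribed. Recovering a potential from these data goes back to Rundell and Sacks \cite{RS}, and local solvability in $L^2$ was proved by Bondarenko \cite{Bon}. We give a proof that covers all $p$ at once.

\begin{lemma}\label{lem_cauchy}
Given $V_1\in L^1((0,a))$, there are $\delta_0,C>0$ with the following property. For every $p\in[1,\infty]$ and $f\in L^p((0,a))$ with $\|f\|_{L^1}\leq\delta_0$, there exists $q$ with $\|q\|_{L^p}\leq C\|f\|_{L^p}$ such that $V_2=V_1+q$ satisfies, for all $\lambda\in\C$,
\begin{equation}\label{prescribed}
\psi_2(a,\lambda)=\psi_1(a,\lambda),\qquad \p_x\psi_2(a,\lambda)=\p_x\psi_1(a,\lambda)+\int_0^af(t)\psi_1(t,\lambda)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Extend $f$ to an odd function on $(-a,a)$. For $q$ in the closed unit ball of $L^1((0,a))$, let $Q_q$ be the function $Q$ associated with $V_1$ and $V_1+q$. Let $Z_q\in C(\Omega)$ solve
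\begin{equation}\label{backward}
Z_q(\xi,\eta)=-\frac12\int_{2\xi-a}^{a-2\eta}f+\int_\xi^{a-\eta}\!\int_\eta^{a-\xi'}(Q_qZ_q)(\xi',\eta')\,d\eta'\,d\xi' .
\end{equation}
The double integral is over the triangle $\{\xi'\geq\xi,\ \eta'\geq\eta\}\cap\Omega$. The same iteration bound as before shows that $Z_q$ exists and is unique. It is antisymmetric because $f$ is odd, and it vanishes on $\xi+\eta=a$. With $C$ depending only on $V_1$, we have
$$
\|Z_q\|_{L^\infty}\leq C\|f\|_{L^1},\qquad\|Z_q-Z_{\tilde q}\|_{L^\infty}\leq C\|f\|_{L^1}\|q-\tilde q\|_{L^1}.
$$
Hence, if $\delta_0$ is small, the map
$$
q\longmapsto 2f(2\xi-a)-2\int_0^{a-\xi}(Q_qZ_q)(\xi,\eta)\,d\eta
$$
is a contraction of the unit ball of $L^1((0,a))$. Its fixed point $q$ satisfies
$$
\|q-2f(2\,\cdot-a)\|_{L^\infty}\leq C\|f\|_{L^1},
$$
which gives the $L^p$ bound.

It remains to identify $Z_q$. Differentiating \eqref{backward} along $\eta=0$ gives $\p_\xi Z_q(\xi,0)=q(\xi)/2$. By antisymmetry, $Z_q(0,0)=0$ and $Z_q(0,\eta)=-Z_q(\eta,0)$. Equation \eqref{backward} also gives
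$$
Z_q(\xi,\eta)-Z_q(\xi,0)-Z_q(0,\eta)+Z_q(0,0)=\int_0^\xi\!\int_0^\eta Q_qZ_q .
$$
Thus $Z_q$ solves \eqref{goursat}, and $K(a,\cdot)=0$. Comparing the fixed point equation with \eqref{omega}, we find $\omega(\xi)=f(2\xi-a)$, so $L=f$. Now \eqref{prescribed} follows from Lemma~\ref{lem_kernel}.
\end{proof}

We now remove the dependence on the potential. The argument is in the spirit of the stability theorems for complete systems of exponentials surveyed in \cite{Red}. For $f\in L^1((0,a))$, put
$$
\mathcal Ff(\lambda)=\int_0^af(x)\,\frac{\sin(\sqrt\lambda\,x)}{\sqrt\lambda}\,dx .
$$

\begin{lemma}\label{lem_closed}
Let $V\in L^1((0,1))$, $a\in(0,1]$, $p\in[1,\infty]$ and $S\subset\N$. The following are equivalent.
\begin{itemize}
\item[(a)] The set $S$ is not closed in $L^p((0,a))$.
\item[(b)] Some nonzero $f\in L^p((0,a))$ satisfies $\mathcal Ff(\lambda_k(V))=0$ for all $k\in S$.
\item[(c)] Some nonzero $f\in L^p((0,a))$ satisfies $\int_0^af\phi_k=0$ for all $k\in S$.
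\end{itemize}
\end{lemma}

\begin{proof}
Apply \eqref{rep1} to the potentials $0$ and $V$. This gives
$$
\int_0^af(x)\psi_V(x,\lambda)\,dx=\mathcal F\tilde f(\lambda),\qquad \tilde f(t)=f(t)+\int_t^aK(x,t)f(x)\,dx .
$$
The Volterra map $f\mapsto\tilde f$ is a bijection of $L^p((0,a))$, so (b) and (c) are equivalent.

Next, let $(\mu_k)$ and $(\nu_k)$ be the sequences $(k^2\pi^2)$ and $(\lambda_k(V))$, in either order. Suppose that $0\neq f\in L^p((0,a))$ and $\mathcal Ff(\mu_k)=0$ for $k\in S$. Put
$$
R(\lambda)=\prod_{k\in S}\frac{\lambda-\nu_k}{\lambda-\mu_k}.
$$
The product converges by \eqref{standard}. The function $R\,\mathcal Ff$ is entire, is not identically zero, and vanishes at $\nu_k$ for $k\in S$. It suffices to show that it equals $\mathcal Fg$ for some $g\in L^p((0,a))$.

If $|z|$ is large and $\mathrm{dist}(z,\pi\Z)\geq1$, then
\begin{equation}\label{Rbound}
\sum_{k\in S}\frac{|\mu_k-\nu_k|}{|z^2-\mu_k|}\leq C\sum_{k\geq1}\frac1{|z^2-k^2\pi^2|}\leq C\,\frac{\log|z|}{|z|},
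\end{equation}
and so $|R(z^2)-1|\leq C|z|^{-1}\log|z|$. Let $H(z)=\int_0^af(x)\sin(zx)\,dx$ and $H_1(z)=(R(z^2)-1)H(z)$. Then $H_1$ is odd, entire and real on $\R$. Using the maximum principle on the excluded discs, we obtain
$$
|H_1(z)|\leq C\,\frac{\log(2+|z|)}{1+|z|}\,e^{a|\mathrm{Im}\,z|}\qquad\forall\,z\in\C .
$$
By the Paley--Wiener theorem, $H_1(z)=\int_0^af_1(x)\sin(zx)\,dx$ with $f_1\in L^2((0,a))$. If $p\geq2$, then $H$ is square integrable on the line $\mathrm{Im}\,z=1$. By \eqref{Rbound}, $H_1$ is then integrable on that line, so $f_1$ is bounded. In all cases $g=f+f_1$ belongs to $L^p((0,a))$ and $\mathcal Fg=R\,\mathcal Ff$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
(i) Let $k\in S$ and $\lambda=\lambda_k(V_1)$. The solutions $\psi_1(\cdot,\lambda)$ and $\psi_2(\cdot,\lambda)$ have the same Cauchy data at $x=1$. Since $V_1=V_2$ on $(a,1)$, they have the same Cauchy data at $x=a$. By \eqref{rep1}, the continuous function $K(a,\cdot)$ is orthogonal on $(0,a)$ to the eigenfunctions of $V_1$ with indices in $S$. It vanishes by Lemma~\ref{lem_closed}, and in particular $K(a,a)=0$. By \eqref{rep2}, the function $L\in L^p((0,a))$ is then orthogonal to the same eigenfunctions, so $L=0$. Thus $\psi_1$ and $\psi_2$ have the same Cauchy data at $x=a$ for every $\lambda\in\C$. Theorem~\ref{thm_BMS} gives $V_1=V_2$.

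(ii) By Lemma~\ref{lem_closed}, there is a nonzero $f\in L^p((0,a))$ orthogonal to the eigenfunctions of $V_1$ with indices in $S$. We may take its norm as small as we wish. Let $q$ be given by Lemma~\ref{lem_cauchy}, extended by zero, and let $V_2=V_1+q$. The integral in \eqref{prescribed} is not identically zero, since it equals $\mathcal F\tilde f$ with $\tilde f\neq0$. Hence $q\neq0$.

Let $k\in S$ and $\lambda=\lambda_k(V_1)$. By \eqref{prescribed}, $\psi_1(\cdot,\lambda)$ and $\psi_2(\cdot,\lambda)$ have the same Cauchy data at $a$, so they agree on $[a,1]$. Therefore $\lambda=\lambda_l(V_2)$ and $\kappa_k(V_1)=\kappa_l(V_2)$ for some $l$. By Sturm's oscillation theorem, the number of zeros of $\psi_j(\cdot,\lambda)$ in $(0,a)$ is the number of zeros of $\psi_j(a,\cdot)$ below $\lambda$. By \eqref{prescribed}, this number does not depend on $j$. So the two eigenfunctions have equally many zeros in $(0,1)$, and $l=k$.
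\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_BM}]
The Beurling--Malliavin theorem \cite{BM,Koo} states that $\{e^{\pm\ii k\pi x}\}_{k\in S}$ is complete in $L^2((-a',a'))$ if $a'<D^*(S)$ and incomplete if $a'>D^*(S)$.

Suppose that a nonzero $f\in L^1((0,a))$ annihilates the sines. Its odd extension annihilates the exponentials, and so do the mollifications of that extension. Hence $D^*(S)\leq a$.

Conversely, suppose that $D^*(S)<a$. Mollification gives a nonzero $g\in C_c^\infty((-a,a))$ that annihilates the exponentials, and we may take $g$ real. One of $g$ and $g'$ has a nonzero odd part, which shows that $S$ is not closed in $L^\infty((0,a))$. The corollary now follows from Theorem~\ref{thm_main} with $p=1$ and $p=\infty$.
\end{proof}

\section{Interior intervals: proof of Theorems~\ref{thm_middle}--\ref{thm_ends}}

\subsection{The upper bound}

\begin{proof}[Proof of the upper bound in \eqref{tau}]
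Let $V_1\neq V_2$ agree outside $[b,c]$ and satisfy \eqref{data}. Corollary~\ref{cor_BM} gives $D^*(S)\leq c$. Applied to the reflected potentials, it gives $D^*(S)\leq1-b$.

For the third bound, we may assume that $[b,c]$ is the smallest interval containing the essential support of $V_2-V_1$. We may also assume that $S\neq\emptyset$ and that $\ell=c-b\leq\frac12$. Let
$$
M_j(\lambda)=\begin{pmatrix}A_j&B_j\\C_j&D_j\end{pmatrix}
$$
be the matrix that maps Cauchy data at $b$ to Cauchy data at $c$ for the equation $-y''+V_jy=\lambda y$. For $k\in S$, the two eigenfunctions have the same Cauchy data at $b$ and at $c$. Hence $\Delta=\det(M_1-M_2)$ vanishes at $\lambda_k(V_1)$. At $\lambda=z^2$, the functions $A_j$, $D_j$, $(1+|z|)B_j$ and $C_j/(1+|z|)$ are $O(e^{\ell|\mathrm{Im}\,z|})$. Therefore $|\Delta(z^2)|\leq Ce^{2\ell|\mathrm{Im}\,z|}$.

We claim that $\Delta\not\equiv0$. Since $\det M_j=1$,
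\begin{equation}\label{detid}
B_1B_2\,\Delta=(A_1B_2-A_2B_1)(D_1B_2-D_2B_1)-(B_1-B_2)^2 .
\end{equation}
The Weyl functions at $b$ and $c$ are $-A_j/B_j$ and $D_j/B_j$, and $B_j(-s^2)\sim e^{\ell s}/(2s)$ as $s\to+\infty$. Suppose that $A_1B_2-A_2B_1$ or $D_1B_2-D_2B_1$, as a function of $z$, vanished or had exponential type less than $2\ell$. Theorem~\ref{thm_BMS} would then give $V_1=V_2$ near $b$ or near $c$, contrary to the choice of $[b,c]$. So both functions have type $2\ell$. They are even and bounded on $\R$, so they are Fourier transforms of even distributions with compact support. By Titchmarsh's convolution theorem, their product has type $4\ell$. Since $(B_1-B_2)^2$ has type at most $2\ell$, the claim follows from \eqref{detid}.

Fix $k_0\in S$. By the Paley--Wiener theorem applied to $z\Delta(z^2)/(z^2-\lambda_{k_0}(V_1))$, we have $\Delta(\lambda)/(\lambda-\lambda_{k_0}(V_1))=\mathcal Ff(\lambda)$ for a nonzero $f\in L^2((0,2\ell))$. By Lemma~\ref{lem_closed}, $S\setminus\{k_0\}$ is not closed in $L^2((0,2\ell))$. The proof of Corollary~\ref{cor_BM} then gives $D^*(S)=D^*(S\setminus\{k_0\})\leq2\ell$.
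\end{proof}

\subsection{The lower bound}

Let $m$ and $r$ be as in Theorem~\ref{thm_middle}. After shrinking $[b,c]$, we may assume that $b,c\in\frac1m\Z$. The points $x_n=n/m$ of $[b,c]$ will be called nodes, and sums over $n$ run over these $r$ points. The intervals between consecutive nodes will be called cells. We put
$$
h=\frac1{2m},\qquad\zeta_n=e^{-2\pi\ii n/m},\qquad\widehat G(k)=\int_\R G(x)e^{-2\pi\ii kx}\,dx .
$$
Let $\Sigma\subset\Z$ be a union of $r$ consecutive residue classes modulo $m$ with $\Sigma=-\Sigma$. Such a set exists: centre the classes at $0$ if $r$ is odd, and at $m/2$ if $r$ is even and $m$ is odd. We need two lemmas.

\begin{lemma}\label{lem_linear}
There are nonzero real numbers $\gamma_n$ such that
\begin{equation}\label{gamma}
\sum_n\gamma_n\zeta_n^k=1\qquad\forall\,k\in\Sigma .
\end{equation}
Moreover, let $X\in\ell^2(\Sigma;\C)$ satisfy $X_{-k}=\overline{X_k}$. Then there are real even functions $\alpha,\beta\in L^2((-h,h))$ and a real function $P\in L^2((b,c))$, depending real-linearly and continuously on $X$, such that
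\begin{equation}\label{linear}
\sum_n\gamma_n\zeta_n^k\big((1-x_n)\widehat\alpha(k)-x_n\widehat\beta(k)\big)-\widehat P(k)=X_k\qquad\forall\,k\in\Sigma .
\end{equation}
\end{lemma}

\begin{proof}
The $r+1$ numbers $1$ and $\zeta_n$ are distinct, because $0<x_n<1$. Take their powers with $r$ consecutive exponents representing the classes in $\Sigma$. By the Vandermonde determinant, any $r$ of the resulting $r+1$ vectors are linearly independent. Hence \eqref{gamma} has a unique solution, and no $\gamma_n$ vanishes. The solution is real because $\Sigma=-\Sigma$.

Write a complex function $G\in L^2((b-h,c+h))$ as $\sum_nG_n(\cdot-x_n)$ with $G_n$ supported in $[-h,h]$. For $k\equiv\nu\pmod m$, the number $\widehat G(k)$ is the Fourier transform of $\sum_n\zeta_n^\nu G_n$ at $k$. The functions $e^{2\pi\ii kt}$, $k\equiv\nu\pmod m$, form an orthogonal basis of $L^2((-h,h))$, and the matrix $(\zeta_n^\nu)$ is invertible. Thus $G\mapsto\widehat G|_\Sigma$ is an isomorphism onto $\ell^2(\Sigma;\C)$. Let $G$ be the preimage of $X$. It is real by the symmetry of $X$.

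Let $\gamma_-$ and $\gamma_+$ be the coefficients belonging to the nodes $b$ and $c$. Define the even functions $\alpha,\beta$ by
$$
G(b-t)=\gamma_-\big((1-b)\alpha(t)-b\beta(t)\big),\qquad G(c+t)=\gamma_+\big((1-c)\alpha(t)-c\beta(t)\big)
$$
for $0<t<h$. This system has determinant $\gamma_-\gamma_+(b-c)\neq0$. The function
$$
P=\sum_n\gamma_n\big((1-x_n)\alpha-x_n\beta\big)(\cdot-x_n)-G
$$
is supported in $[b,c]$ and satisfies \eqref{linear}.
\end{proof}

We call $q$ \emph{admissible} if it vanishes outside $[b,c]$ and has the following properties:
\begin{itemize}
\item on each cell $I$ we have $q\in H^3(I)$ and $\int_Iq=0$, and $q=q''=0$ at both ends of $I$;
\item at each node, $q'(x_n-)-q'(x_n+)=\gamma_n$.
\end{itemize}
An admissible function is Lipschitz and nonzero. Its derivatives will always be taken cell by cell.

\begin{lemma}\label{lem_wkb}
Let $q$ be admissible and let $z\geq1$. Let $\vartheta$ be a real function on $[b,c]$ with $\vartheta'=z$, and put $\epsilon=1/(2\ii z)$ and $E=e^{-2\ii\vartheta}$. Let $y$ be a real solution of $-y''+qy=z^2y$, and suppose that $v=e^{-\ii\vartheta}(y'+\ii zy)$ satisfies $v(b)=1$. Then
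\begin{equation}\label{wkb}
v(c)-1=\epsilon^3\Big(\sum_n\gamma_nE(x_n)-\int_b^cq^2\Big)-\epsilon^4\int_b^cq'''E+O(z^{-5}).
\end{equation}
The constant depends only on $m$ and on a bound for the norms $\|q\|_{H^3(I)}$.
\end{lemma}

\begin{proof}
Put $u=e^{-\ii\vartheta}y$. Then
$$
u=\epsilon(v-E\bar v),\qquad v'=qu,\qquad u'=v-u/\epsilon .
$$
Gronwall's inequality gives $v=1+O(z^{-1})$ and $u=\epsilon(1-E)+O(z^{-2})$. Define
$$
\sigma=-\epsilon q-\epsilon^2q'+\epsilon^3(q^2-q''),\qquad\Phi(x)=\exp\int_b^x\sigma,\qquad w=\Phi\,(v-\sigma u).
$$
On each cell $I$, direct differentiation gives
$$
w'=\Phi u\,\big(q+\sigma/\epsilon-\sigma'-\sigma^2\big)=\Phi u\,\big(\epsilon^3(q'''-4qq')+O(z^{-4})\big).
$$
We have $\Phi=1+O(z^{-1})$ and $\int_Iq'''=\int_Iqq'=0$. An integration by parts gives $\int_Iqq'E=O(z^{-1})$. Hence
\begin{equation}\label{cell}
\int_Iw'=-\epsilon^4\int_Iq'''E+O(z^{-5}).
\end{equation}

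At the nodes, $\sigma(x_n\pm)=-\epsilon^2q'(x_n\pm)$. Since $\int_Iq=\int_Iq'=0$ on each cell,
$$
\Phi(x_n)=\exp\Big(\epsilon^3\int_b^{x_n}(q^2-q'')\Big)=1+O(z^{-3}).
$$
Thus $w(x_n\pm)=v(x_n)+O(z^{-3})$, and \eqref{cell} shows by induction on $n$ that $v(x_n)=1+O(z^{-3})$. It follows that
$$
w(x_n\pm)=\Phi(x_n)v(x_n)+\epsilon^3q'(x_n\pm)\big(1-E(x_n)\big)+O(z^{-6}).
$$
Summing \eqref{cell} over the cells, we obtain
$$
\Phi(c)v(c)-1+\epsilon^3\sum_n\gamma_n\big(1-E(x_n)\big)=-\epsilon^4\int_b^cq'''E+O(z^{-5}).
$$
Finally $\int_b^cq''=\sum_n\gamma_n$, so
$$
\Phi(c)v(c)=v(c)+\epsilon^3\Big(\int_b^cq^2-\sum_n\gamma_n\Big)+O(z^{-6}).
$$
The last two identities give \eqref{wkb}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm_middle}]
Let $S=\{k\in\Sigma:k\geq N\}$, where $N$ will be large. This set has natural density $r/m$. Let $X\in\ell^2(S;\C)$ with $\|X\|\leq\rho$, where $\rho\leq1$ will be small. Extend $X$ to $\Sigma$ by $X_{-k}=\overline{X_k}$ for $k\in S$, and by $X_k=0$ for $|k|<N$. Let $\alpha,\beta,P$ be given by Lemma~\ref{lem_linear}. All constants below are independent of $X$, $N$ and $k$.

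\smallskip\noindent\emph{Step 1: the potentials.}
On $(0,h)$, let $V_1$ be $\alpha$ minus its mean value. On $(1-h,1)$, let $V_1$ be $\beta(1-\cdot)$ minus its mean value. Put $V_1=0$ elsewhere. Then $V_1$ vanishes on $[b,c]$, has integral zero on $(0,b)$ and on $(c,1)$, and satisfies
\begin{equation}\label{V1coef}
\begin{aligned}
\int_0^bV_1\cos(2k\pi x)\,dx&=\tfrac12\widehat\alpha(k)+O(k^{-1}),\\
\int_c^1V_1\cos(2k\pi x)\,dx&=\tfrac12\widehat\beta(k)+O(k^{-1}).
\end{aligned}
\end{equation}

Fix an admissible $q_0$ that is smooth on each closed cell and satisfies $\|q_0\|_{L^2}\leq\frac14$. It is obtained by cutting off suitable piecewise linear functions close to the nodes, and then correcting the mean values by small bumps. Fix also a smooth function $\chi$, compactly supported in one cell, with $\int\chi=0$ and $\|\chi\|_{L^2}=1$.

On each cell, subtract from $P$ its orthogonal projection onto the polynomials of degree at most three. Let $q_1$ be the result of integrating this difference three times from the left end of the cell, and put $q_1=0$ outside $[b,c]$. Then $q_1,q_1',q_1''$ vanish at both ends of each cell, and $q_1$ has mean zero on each cell. Fix $\rho$ so small that $\|q_1\|_{L^2}\leq\frac14$.

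There is a unique $s>0$ for which $q=q_0+q_1+s\chi$ satisfies $\int q^2=1$. This number is at most $\frac32$ and depends continuously on $X$. The function $q$ is admissible, with bounded norms $\|q\|_{H^3(I)}$. On each cell, $q'''-P$ is bounded in $C^1$, so
\begin{equation}\label{qcoef}
\int_b^cq'''(x)e^{-2\pi\ii kx}\,dx=\widehat P(k)+O(k^{-1}).
\end{equation}
We put $V_2=V_1+q$. Both potentials are bounded in $L^2((0,1))$ and depend continuously on $X$.

\smallskip\noindent\emph{Step 2: the mismatch of the eigenfunctions.}
Let $k\in S$. By \eqref{standard}, for $N$ large we have $\lambda_k(V_1)=z^2$ with $z=k\pi+O(k^{-1})$. Introduce Pr\"ufer variables by $\p_x\psi_1+\ii z\psi_1=\varrho e^{\ii\vartheta}$ at $\lambda=z^2$, with $\varrho>0$. Then
$$
\vartheta'=z+\frac{V_1}{2z}(\cos2\vartheta-1),\qquad\vartheta(0)=0,\qquad\vartheta(1)=k\pi .
$$
On $[b,c]$ the function $\varrho$ is constant and $\vartheta'=z$. On $[0,1]$ we have $\vartheta(x)=k\pi x+O(k^{-1})$. Inserting this into the equation and using \eqref{V1coef}, we find for $x\in[b,c]$ that
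$$
\vartheta(x)=zx+\frac{\widehat\alpha(k)}{4k\pi}+O(k^{-2}),\qquad k\pi=z+\frac{\widehat\alpha(k)+\widehat\beta(k)}{4k\pi}+O(k^{-2}).
$$
Eliminating $z$ gives, in the notation of Lemma~\ref{lem_wkb},
\begin{equation}\label{Eexp}
E(x)=e^{-2\pi\ii kx}\Big(1+\epsilon\big((1-x)\widehat\alpha(k)-x\widehat\beta(k)\big)+O(k^{-2})\Big),\qquad x\in[b,c].
\end{equation}

Apply Lemma~\ref{lem_wkb} on $[b,c]$ to $y=\psi_2(\cdot,z^2)/\varrho$. We have $v(b)=1$, because $V_1=V_2$ on $(0,b)$. The value $v(c)$ is
$$
v_k(X)=\frac{\p_x\psi_2(c,z^2)+\ii z\psi_2(c,z^2)}{\p_x\psi_1(c,z^2)+\ii z\psi_1(c,z^2)} .
$$
Insert \eqref{Eexp} and \eqref{qcoef} into \eqref{wkb}. The terms of order $\epsilon^3$ cancel, by \eqref{gamma} and $\int q^2=1$. By \eqref{linear}, the terms of order $\epsilon^4$ add up to $\epsilon^4X_k$. Since $\epsilon^{-4}=16\lambda_k(V_1)^2$, there is a constant $C_0$ such that
\begin{equation}\label{Psi}
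\Psi_k(X):=X_k-16\lambda_k(V_1)^2\big(v_k(X)-1\big)\quad\text{satisfies}\quad|\Psi_k(X)|\leq\frac{C_0}k .
\end{equation}

\smallskip\noindent\emph{Step 3: the fixed point.}
The set
$$
\mathcal Q=\{X\in\ell^2(S;\C):|X_k|\leq C_0/k\ \ \forall\,k\in S\}
$$
is compact and convex. For $N$ large it lies in the ball $\|X\|\leq\rho$. By \eqref{Psi}, the map $\Psi=(\Psi_k)_{k\in S}$ sends $\mathcal Q$ into itself. Each $\Psi_k$ is continuous, so $\Psi$ is continuous by dominated convergence. Schauder's theorem provides a fixed point $X$, and at this point $v_k(X)=1$ for all $k\in S$.

Thus, at $\lambda=\lambda_k(V_1)$, the real solutions $\psi_1$ and $\psi_2$ have the same Cauchy data at $c$, and hence at $1$. So $(\lambda_k(V_1),\kappa_k(V_1))=(\lambda_l(V_2),\kappa_l(V_2))$ for some $l$. For $N$ large, \eqref{standard} forces $l=k$. This proves \eqref{data} and the bound $\tau(b,c)\geq r/m$.

\smallskip\noindent\emph{Step 4: arbitrary intervals.}
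Let $0<b<c<1$ be arbitrary. By Dirichlet's theorem on simultaneous approximation, there is a sequence of odd integers $m\to\infty$ along which the distances of $(m+1)b$ and $(m+1)c$ to $\Z$ tend to zero. Along this sequence,
$$
\lceil mb\rceil=(m+1)b+o(1),\qquad\lfloor mc\rfloor=(m+1)c-1+o(1).
$$
The number of points of $\frac1m\Z$ in $[b,c]$ is therefore $r=(m+1)(c-b)+o(1)$. For large $m$ we get $r\geq2$ and $\tau(b,c)\geq r/m>c-b$.
\end{proof}

\subsection{Potentials known only in the interior}

\begin{proof}[Proof of Theorem~\ref{thm_ends}]
Choose $\phi\in C^\infty([0,1])$, positive on $(0,1)$, such that $\phi=x$ near $0$, $\phi=1-x$ near $1$, $\phi=e^{x-b}$ on $[b,c]$, and $\int_0^b\phi^2<\frac12$. Then $V_1=\phi''/\phi$ is smooth, and its first eigenfunction is $\phi_1=\phi$. Put
$$
s=\frac2{1-2\int_0^b\phi^2},\qquad\theta(x)=1+s\int_0^x\phi^2,\qquad V_2=V_1-2(\log\theta)'' .
$$
The function $\theta'-2\theta$ is constant on $[b,c]$, and it vanishes at $b$ by the choice of $s$. Hence $\log\theta$ is affine on $[b,c]$, and $V_2=V_1$ there.

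By the classical isospectral deformation, see \cite[Chapter 5]{PT}, $V_2$ has the same Dirichlet spectrum as $V_1$. Its eigenfunctions are
$$
\tilde\phi_k=\phi_k-\frac{s\phi}{\theta}\int_0^x\phi\,\phi_k ,
$$
and $\tilde\phi_k'(0)=1$. For $k\geq2$, orthogonality gives $\tilde\phi_k'(1)=\phi_k'(1)$. Finally $\tilde\phi_1=\phi/\theta$, so $\kappa_1(V_2)\neq\kappa_1(V_1)$ and $V_2\neq V_1$.
\end{proof}

\section{Passive imaging: proof of Theorem~\ref{thm_wave}}

\begin{proof}[Proof of Theorem~\ref{thm_wave}]
A superscript $(j)$ refers to the potential $V_j$. Expand $f_j=\sum_kc_k^{(j)}\phi_k^{(j)}$. Since $\|\phi_k^{(j)}\|_{L^2}\asymp1/k$, such a series belongs to $H^1_0$ exactly when its coefficients belong to $\ell^2$. The traces of the solution of \eqref{wave} depend continuously on the initial datum, as maps from $H^1_0$ to $L^2((0,T))$. Hence, in $L^2((0,T))$,
\begin{equation}\label{traces}
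\begin{aligned}
\p_xu_j(t,0)&=\sum_kc_k^{(j)}\cos\big(t\sqrt{\lambda_k(V_j)}\big),\\
\p_xu_j(t,1)&=\sum_kc_k^{(j)}\kappa_k(V_j)\cos\big(t\sqrt{\lambda_k(V_j)}\big).
\end{aligned}
\end{equation}

Assume (ii), and suppose that the traces agree on $(0,T)$. As in \cite{FK}, we isolate one frequency at a time; an explicit test function allows us to include $T=2$. Let $\mu$ be an eigenvalue of $V_1$ or $V_2$. Let $n\in\{1,2\}$ be its order as a zero of $\psi_1(1,\cdot)\psi_2(1,\cdot)$. By \eqref{standard} and the Paley--Wiener theorem, there is $\eta\in L^2((0,2))$ with
$$
\frac{\psi_1(1,z^2)\psi_2(1,z^2)}{(z^2-\mu)^n}=\int_0^2\eta(t)\cos(zt)\,dt .
$$
This function is nonzero at $z^2=\mu$ and vanishes at all other eigenvalues of $V_1$ and $V_2$. Testing \eqref{traces} against $\eta$ shows that, in each trace, the coefficient of $\cos(t\sqrt\mu)$ is the same for $j=1$ and $j=2$.

Thus for every $k\in S_1$ there is $l$ with
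$$
\lambda_k(V_1)=\lambda_l(V_2),\qquad c_k^{(1)}=c_l^{(2)}\neq0,\qquad\kappa_k(V_1)=\kappa_l(V_2).
$$
Theorem~\ref{thm_main}(i) with $p=\infty$ gives $V_1=V_2$. The equality of all the coefficients then gives $f_1=f_2$.

If (ii) fails, let $V_2\neq V_1$ be given by Theorem~\ref{thm_main}(ii) with $p=\infty$ and $S=S_1$. Put $f_2=\sum_{k\in S_1}c_k^{(1)}\phi_k^{(2)}\in H^1_0((0,1))$. By \eqref{traces}, the two pairs produce the same traces for all times, so (i) fails.

It remains to prove the last assertion. Reflecting $V_1$ and $f_1$ about $x=\frac12$ does not change $S_1$, so we may assume that $f_1\neq0$ is supported in $[0,1-a]$. By Lemma~\ref{lem_closed}, some nonzero $g_1\in L^1((0,1-a))$ annihilates the sines indexed by $\N\setminus S_1$. If (ii) failed, some nonzero $g_2\in L^1((0,a))$ would annihilate the sines indexed by $S_1$. The function
$$
\frac1{z\sin z}\int_0^{1-a}g_1(x)\sin(zx)\,dx\int_0^ag_2(x)\sin(zx)\,dx
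$$
would then be entire, not identically zero, and $O(1/|z|)$ on the circles $|z|=(n+\frac12)\pi$, $n\in\N$. This contradicts the maximum principle.
\end{proof}

\end{document}
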